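# Exact force correlations of Sinai's model at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** DNA unzipping has been compared with the zero-temperature force correlator of Sinai's model, after removing the thermal rounding with a phenomenological ansatz. We solve the model at every temperature. The distribution of the reversible work between two trap positions, whose variance yields the force correlator, is obtained exactly from a sequence of linear ordinary differential equations. With $N$ terms of this sequence the error in the variance is of order $5.83^{-N}$, uniformly in the distance. At low temperature $T$ and fixed distance, we prove that the correlator has a correction of order $T^2$, set by the probability of seeing no rip, followed by a non-analytic term of order $T^{5/2}$. The results also give the two-point function of Burgers turbulence with white-noise initial data at finite viscosity.

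*Introduction.* A particle held by a spring in a random-force landscape is the simplest disordered elastic system. Its force correlator, the central object of the functional renormalization group (FRG), can be both calculated and measured. Ter Burg, Rissone, Rico-Pasto, Ritort and Wiese [1] measured it in equilibrium by unzipping a DNA hairpin, and found agreement with Sinai's model. The prediction they tested holds at zero temperature. It rests on the statistics of Brownian motion constrained by parabolas [2–4], and was brought into closed form by Le Doussal [5,6].

Temperature is not negligible in the experiment. Refs. [1,7] account for it with two approximate forms, whose width is estimated from the one-loop FRG [8]. The most precise analytic result is the droplet solution of Refs. [5,6]. It applies at any bare temperature when the stiffness tends to zero, and gives the leading order in the reduced temperature, inside a narrow layer around the cusp. Solutions at all temperatures exist for a Brownian potential in a box or with a linear bias [9,10]. To our knowledge, there is none for the two-point function in a harmonic trap.

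Here we derive this function at all temperatures and distances, with a bound on the truncation error. We then obtain its low-temperature expansion outside the boundary layer.

*The Model.* For a trap at position $w$, the energy of the junction is

$$\mathcal H_w(u)=\tfrac{m^2}{2}(u-w)^2+V(u),\qquad \overline{[V(u)-V(u')]^2}=2\sigma|u-u'|, \tag{1}$$

where $V$ is a Brownian motion. Brackets denote thermal averages and overbars disorder averages. The mean force is $F_w=m^2(w-\langle u\rangle_w)$. Its correlator $\overline{F_wF_0}$ is what remains of the measured one after bead noise and base-pair breathing are subtracted [1,7].

We measure lengths in units of $\rho_m=(4\sigma/m^4)^{1/3}$ and energies in units of $m^2\rho_m^2/2$. Then $\mathcal H_w=(u-w)^2+V(u)$, with $\overline{[V(u)-V(u')]^2}=2|u-u'|$. The correlator becomes $m^4\rho_m^2\tilde\Delta_T(w)$, and depends on a single parameter,

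$$T=\frac{2k_{\rm B}T_{\rm lab}}{m^2\rho_m^2}. \tag{2}$$

Let $G(w)=-T\ln\int du\,e^{-\mathcal H_w(u)/T}$ be the free energy. The reversible work over a distance $w>0$ is $W=G(w/2)-G(-w/2)$. Since $G'=2(w-\langle u\rangle_w)$ is stationary,

$$\tilde\Delta_T(w)=\tfrac18\,\partial_w^2\,\overline{W^2}. \tag{3}$$

*Exact solution.* Consider the Schrödinger operator

$$\hat H=-\partial_y^2+y+U(y),\qquad U(y)=Te^{-y/T}. \tag{4}$$

For real $\lambda$, let $\psi_0(\lambda,y)$ be the solution of $(\hat H+i\lambda)\psi_0=0$ that is bounded as $y\to-\infty$ and asymptotic to $\pi\,{\rm Bi}(y+i\lambda)$ as $y\to+\infty$. Define

$$\chi=\frac1T(\hat H+i\lambda)^{-1}U\psi_0,\qquad \psi_j=\Big(\hat H+i\lambda+\frac{2jw}{T}\Big)^{-1}U\psi_{j-1}\quad(j\ge1). \tag{5}$$

Each inverse is an integral against the Green function that decays on both sides. For two such functions set

$$[f_1,f_2]_k=\sqrt{\frac{\pi}{w}}\,e^{-\frac{w^3}{12}}\int dy\,e^{wy}\iint\frac{d\lambda_1d\lambda_2}{(2\pi)^2}\,e^{\frac{iw}{2}(\lambda_1+\lambda_2)-\frac{(\lambda_1-\lambda_2+2wk)^2}{4w}}f_1(\lambda_1,y)f_2(\lambda_2,y). \tag{6}$$

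All integrals run over the real line, and those over $\lambda_1,\lambda_2$ are done first. Finally, let

$$\alpha(k)=\frac1T[U\psi_0,\psi_0]_k+2w[\chi,\chi]_k,\qquad s_n(k)=2w\sum_{j=0}^n[\psi_j,\psi_{n-j}]_k. \tag{7}$$

Our main result, proved in Supp. Mat. Secs. A and B, is that for all $T>0$, $w>0$ and real $k$,

$$\boxed{\ \frac{\pi kT}{\sinh\pi kT}\;\overline{e^{ikW}}=\alpha(k)-k^2\sum_{n\ge1}(-1)^{n-1}s_n(k).\ } \tag{8}$$

The series converges absolutely, with $|s_n(k)|\le 2T^2/n^2$. Equation (8) determines the full distribution of the work. Its term of order $k^2$ gives

$$\overline{W^2}=A+2S-\frac{\pi^2T^2}{3},\qquad \boxed{\ \tilde\Delta_T(w)=\tfrac18\,\partial_w^2\,(A+2S),\ } \tag{9}$$

where $A=-\alpha''(0)$ and $S=\sum_{n\ge1}(-1)^{n-1}s_n(0)$. To obtain $A$, one evaluates $\alpha(0)$ with the factor $2w-(\lambda_1-\lambda_2)^2$ inserted in Eq. (6).

The series can be summed geometrically fast by the method of Ref. [11]. A fixed linear combination of $s_1(0),\dots,s_N(0)$ gives $\overline{W^2}$ with an error of at most

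$$\frac{\pi^2T^2}{3\,\mathsf T_N(3)}\le\frac{2\pi^2T^2}{3}\,(3+\sqrt8)^{-N} \tag{10}$$

for all $w$ and $T$, where $\mathsf T_N$ is the Chebyshev polynomial. For $N=3$ the combination is $S\approx(98s_1-80s_2+32s_3)/99$. Second differences of these approximants converge geometrically to $\tilde\Delta_T$, uniformly in $w$ (Sec. A).

As a check, replace $U$ by a hard wall at $y=0$. Then $\psi_0$ has slope $1/{\rm Ai}(i\lambda)$ at the wall, and $\chi={\rm Ai}(y+i\lambda)/{\rm Ai}(i\lambda)^2$. After a change of units, $-A/2$ becomes the zero-temperature result, Eq. (14) of Ref. [5].

*Low temperatures.* At $T=0$ the junction advances by rips, the shocks of Burgers' equation. The probability of no rip over a distance $w$ is known [3]:

$$p_0(w)=\int dc\;h\big(c-\tfrac w2\big)\,h\big(-c-\tfrac w2\big),\qquad h(\xi)=e^{\xi^3/3}\int\frac{d\lambda}{2\pi}\,\frac{e^{-i\lambda\xi}}{{\rm Ai}(i\lambda)}. \tag{11}$$

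In Sec. C we prove that, as $T\to0$,

$$\boxed{\ \tilde\Delta_T(w)=\tilde\Delta_0(w)+\frac{\pi^2}{24}\,T^2p_0''(w)+\frac{3\sqrt2}{8}\,\zeta(\tfrac52)\,T^{5/2}\big[\sqrt w\,p_0(w)\big]''+O(T^{3-\epsilon}).\ } \tag{12}$$

This holds for every $\epsilon>0$, uniformly for $w$ in compact subsets of $(0,\infty)$. Here $\zeta$ is Riemann's zeta function. The function $p_0''$ is the density of rips times the probability density of the spacing between successive rips.

The droplet solution provides two independent checks. Let $n(\ell)$ be the density of rips of size $\ell$, with $n\simeq(\pi\ell)^{-1/2}$ at small $\ell$ [3]. In our units, Eq. (15) of Ref. [5] reads

$$\tilde\Delta_T(w)-\tilde\Delta_0(w)\simeq-\frac T2\int_0^\infty d\ell\;\ell\,n(\ell)\,\frac{2w\ell/T}{e^{2w\ell/T}-1},\qquad w\sim T. \tag{13}$$

Its tail is $-\frac{3\sqrt2}{32}\zeta(\frac52)T^{5/2}w^{-3/2}$, which matches the small-$w$ limit of the $T^{5/2}$ term in Eq. (12). Its area is $-\frac{\pi^2}{24}T^2\int n\,d\ell$, which the $T^2$ term in Eq. (12) restores exactly. This agrees with the conservation of $\int\tilde\Delta_T\,dw$.

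*Consequences for data analysis.* The first approximation of Refs. [1,7] is $\mathcal N\tilde\Delta_0(\sqrt{w^2+t^2})$, with $t\propto T$ and $\mathcal N$ fixed by the area. Because of the cusp, $\mathcal N-1\propto T^2\ln(1/T)$. Equation (12) shows that no such term exists.

The second approximation is a convolution with a Gaussian of width proportional to $t$. At fixed $w$ it produces only integer powers of $T$, and so misses the $T^{5/2}$ term.

For the first unzipping region of Ref. [1], $m^2=0.036$ pN/nm, $\rho_m=26.8$ nm and $k_{\rm B}T_{\rm lab}=4.11$ pN nm give $T\approx0.32$. The two leading terms of $S$ are in the ratio $1.73\sqrt{wT}$, see Eq. (C7), which is close to one at $w=1$. A low-temperature expansion is therefore inadequate there, and Eq. (9) should be used. With three terms, its error in $\overline{W^2}$ is below $0.0035$, on a scale where $\overline{W^2}\simeq2w$ at large $w$.

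*Conclusions.* Equation (9) predicts the equilibrium force correlator at the temperature of the experiment from $m^2$ and $\sigma$ alone. It requires no deconvolution and no extrapolation to $w=0$. Equation (8) extends the prediction to all cumulants of the work. Since $F_w$ solves Burgers' equation with time $m^{-2}$ and viscosity $k_{\rm B}T_{\rm lab}/2$ [5], both formulas also describe decaying Burgers turbulence.

The solution is exact for the continuum model (1). It does not include the discreteness of base pairs or the drift of the stiffness within a region. We have not evaluated it numerically or refitted the data of Ref. [1].

## Supplementary Material

### Section A: Reduction to a double well

Set $V(0)=0$, and let $C$ denote constants. The variable $K=\sup_u(|V(u)|-u^2/4)$ satisfies ${\rm Prob}(K>s)\le Ce^{-s^{3/2}/C}$. Bounding $V$ by $\pm(K+u^2/4)$ in the partition functions gives

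$$|W|\le2K+C,\qquad\langle u^2\rangle_0\le C(1+K), \tag{A1}$$

uniformly for bounded $w$ and $T$. These bounds justify the averages below.

Write $Z_\pm=\int du\,e^{-[u^2\mp wu+V(u)]/T}$, so that $W=-T\ln(Z_+/Z_-)$. As at zero temperature [3,5], we cut the line at the point $c$ where two parabolas cross. Define

$$Z_c=\int du\,e^{-[u^2-w|u-c|+V(u)]/T},\qquad r(c)=\big\langle e^{-2w|u-c|/T}\big\rangle_c,\qquad p(c)=\langle\theta(u-c)\rangle_c,$$

where $\langle\cdot\rangle_c$ is the thermal average in this double well.

Compare the integrands of $e^{-wc/T}Z_+$ and $e^{wc/T}Z_-$. The integrand of $Z_c$ is the larger of the two, and that of $rZ_c$ is the smaller. Hence

$$Z_c(1+r)=2\sqrt{Z_+Z_-}\,\cosh\frac{W+2wc}{2T},\qquad r\le e^{-|W+2wc|/T},\qquad p\le e^{-(W+2wc)/T}. \tag{A2}$$

Take the logarithm of the identity and differentiate twice in $c$. Using $T\partial_c\ln Z_c=w(1-2p)$, one finds

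$$\frac{w}{2T}\,{\rm sech}^2\frac{W+2wc}{2T}=-p'(c)+\frac{T}{2w}\,\partial_c^2\ln(1+r).$$

The left side is a logistic probability density in $c$. Multiply by $e^{-2iwkc}$, integrate over $c$, average, and expand $\ln(1+r)$. This gives Eq. (8) with

$$\alpha(k)=-\int dc\,e^{-2iwkc}\,\overline{p'(c)},\qquad s_n(k)=\frac{2wT}{n}\int dc\,e^{-2iwkc}\,\overline{r(c)^n}. \tag{A3}$$

Section B identifies these expressions with Eq. (7). By Eq. (A2), $|s_n(k)|\le2T^2/n^2$. The same bound on $r$, and the symmetry $\overline{p(-c)}=1-\overline{p(c)}$, give

$$S=2wT\int dc\;\overline{\ln(1+r)}\le\frac{\pi^2T^2}{6},\qquad A=16w^2\int_0^\infty dc\;c\,\overline{p(c)}. \tag{A4}$$

**Convergence.** We have $s_n(0)=\int_0^1x^{n-1}d\nu(x)$ for the positive measure $d\nu=2wT\,dx\int dc\,{\rm Prob}(r(c)>x)$. Thus $S=\int d\nu/(1+x)$. Following Ref. [11], replace $1/(1+x)$ by

$$\frac{1}{1+x}\Big[1-\frac{\mathsf T_N(1-2x)}{\mathsf T_N(3)}\Big],$$

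which is a polynomial of degree $N-1$. Since $|\mathsf T_N|\le1$ on $[-1,1]$, the relative error in $S$ is at most $1/\mathsf T_N(3)$. This proves Eq. (10).

Next, $\partial_w\langle u\rangle=\frac2T(\langle u^2\rangle-\langle u\rangle^2)$. Stationarity and Eq. (A1) then give

$$|\tilde\Delta_T''|\le D:=\overline{(1-\partial_w\langle u\rangle)^2}<\infty,\qquad D\le C/T^2\ \text{ for }T\le1. \tag{A5}$$

Extend the approximant of $\overline{W^2}/8$ evenly in $w$. Its second difference quotient with step $d$ differs from $\tilde\Delta_T$ by at most $Dd^2/12+\pi^2T^2/[6d^2\mathsf T_N(3)]$. The choice $d=\mathsf T_N(3)^{-1/4}$ gives geometric convergence.

### Section B: Spectral representation

We combine the exponential potential of Refs. [9,10] with the linear potential of Refs. [2–4]. Put $\xi=c-w/2$ and $\tilde\xi=-c-w/2$. Dividing $Z_c$ by its integrand at $u=c$ gives $I+\tilde I$, where

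$$I=\int_0^\infty dt\,e^{-(t^2+2\xi t+\sqrt2B_t)/T}$$

and $B_t$ is a standard Brownian motion. A tilde denotes the independent left half, in which $\tilde\xi$ replaces $\xi$. Differentiating $p=I/(I+\tilde I)$ through its definition in Sec. A gives

$$-p'=\frac{1}{I+\tilde I}+\frac{2w}{T}\frac{I\tilde I}{(I+\tilde I)^2}.$$

Let $y_t=y+t^2+2\xi t+\sqrt2B_t$, and define

$$\mathcal I=\int_0^\infty U(y_t)\,dt=U(y)I,\qquad\mathcal J=\int_0^\infty U(y_t)\,e^{-2wt/T}dt,\qquad Q_j(\xi,y)=\frac{\mathbb E[\mathcal J^je^{-\mathcal I}]}{j!}.$$

We use $r=(\mathcal J+\tilde{\mathcal J})/(\mathcal I+\tilde{\mathcal I})$, $T\partial_yQ_0=\mathbb E[\mathcal Ie^{-\mathcal I}]$ and $\int dy\,U^ne^{-UX}=T(n-1)!/X^n$. Independence of the two halves then gives

$$\overline p=\int dy\,\tilde Q_0\,\partial_yQ_0,\qquad-\overline{p'}=\int dy\Big[\frac UTQ_0\tilde Q_0+2w\,\partial_yQ_0\,\partial_y\tilde Q_0\Big],\qquad\frac Tn\overline{r^n}=\sum_{j=0}^n\int dy\,Q_j\tilde Q_{n-j}. \tag{B1}$$

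All integrands are positive. These identities hold for any constant prefactor in $U$.

**Removing the drift.** On $[0,t]$, the law of the path has density

$$\exp\Big[(\xi+t)y_t-\xi y-\int_0^ty_s\,ds-\frac{(\xi+t)^3-\xi^3}{3}\Big]$$

with respect to the path without drift (Girsanov's formula). Set $g_j=e^{-\xi^3/3+\xi y}Q_j$. Write $\mathcal J^j/j!$ as a time-ordered integral, and apply the Markov property at its earliest time. The Feynman–Kac formula yields

$$g_0(\xi)=e^{-t\hat H}g_0(\xi+t),\qquad g_j(\xi)=\int_0^\infty dt\,e^{-2jwt/T}\,e^{-t\hat H}\,U\,g_{j-1}(\xi+t). \tag{B2}$$

For $\xi\ge0$ we have $g_0\le e^{-\xi^3/3+\xi y}$. For $\xi<0$, taking $t=|\xi|$ and using $y+U\ge T$ gives $g_0\le e^{-T|\xi|}$.

Both $Q_j$ and $T\partial_yQ_0$ are bounded by multiples of $\mathbb E\,e^{-\mathcal I/2}$. The same argument applies to this quantity, because $y+U/2\ge T(1-\ln2)>0$. All the transformed functions are therefore integrable and bounded in $\xi$ at fixed $y$.

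Define $\psi_j(\lambda,y)=\int d\xi\,e^{i\lambda\xi}g_j(\xi,y)$. Equation (B2) becomes $(\hat H+i\lambda)\psi_0=0$ and the recursion (5). The Green-function integrals converge absolutely, since they are dominated by the positive ones at $\lambda=0$. As $T\partial_yQ_0$ equals $Q_1$ at $w=0$, the transform of $\partial_yQ_0$ is $\chi$.

The bounds on $g_0$ show that $\psi_0$ is bounded as $y\to-\infty$, which fixes it up to a factor. For $\xi\ge0$ we have $Q_0(\xi,y)\ge Q_0(0,y)$, and this tends to $1$ as $y\to+\infty$. Thus

$$\psi_0\sim\int_0^\infty d\xi\,e^{-\xi^3/3+\xi(y+i\lambda)}\sim\pi\,{\rm Bi}(y+i\lambda),$$

which is the normalization in the main text.

**Joining the halves.** Since $\xi+\tilde\xi=-w$ and $\xi^3+\tilde\xi^3=-3wc^2-w^3/4$,

$$Q_j\tilde Q_l=e^{-w^3/12-wc^2+wy}\,g_j(\xi,y)\,g_l(\tilde\xi,y).$$

Insert the inverse Fourier transforms and do the Gaussian integral over $c$. The result is

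$$\int dy\int dc\,e^{-2iwkc}\,Q_j\tilde Q_l=[\psi_j,\psi_l]_k,$$

and likewise for the two terms of $-\overline{p'}$. The $\lambda$ integrals converge absolutely, because the transforms are square integrable and the Gaussian kernel is bounded on $L^2$. The $y$ integral converges by positivity and Eq. (A3). Equations (A3) and (B1) now give Eq. (7).

### Section C: Low-temperature expansion

Let $w$ lie in a compact subset of $(0,\infty)$, and put $L=\ln(1/T)$. We write $\tilde O(X)$ for a quantity bounded by $CL^CX$. A quantity smaller than every power of $T$ is called *negligible*. By Eqs. (A1) and (A2), the region $|c|>L$ contributes negligibly to Eq. (A4).

**The wall.** With $\gamma$ denoting Euler's constant, we now choose

$$U=e^{-2\gamma}T^{-2}e^{-y/T},\qquad\phi(y)=2TK_0\big(2e^{-\gamma}e^{-y/2T}\big),\qquad\eta=\phi-y .$$

The function $\phi$ is $T$ times a fixed function of $y/T$, with $\phi''=U\phi$ and $0<\phi'<1$. For $y\ge0$, both $\eta$ and $T(1-\phi')$ lie between $0$ and $C(T+y)e^{-y/T}$. As $y\to-\infty$, $\phi$ and $\phi'$ decay doubly exponentially. Integration by parts gives

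$$\frac1T\int U\phi^2\,dy=2\int\phi'\phi''\,dy=1. \tag{C1}$$

Let $q(\xi,Y)$ be the probability that $y_t$, started at $Y>0$, stays positive. It obeys $q_\xi+q_{YY}+2\xi q_Y=0$ with $q(\xi,0)=0$. Its slope $q_Y(\xi,0)$ is the function $h(\xi)$ of Eq. (11), and $p_0$ is given by Eq. (45) of Ref. [3]. The function $h$ grows linearly as $\xi\to+\infty$ and decays faster than a Gaussian as $\xi\to-\infty$ [2,3].

For $|\xi|\le10L$, rescale $Y$ by $1/L$ and $\xi$ by $1/L^2$. The coefficients of the equation become bounded. Interior and boundary parabolic estimates [12] then show that every derivative of $q$ is $\tilde O(1)$.

**Comparison formula.** For a path with drift $b(t)$, let $\mathcal L=\partial_t+\partial_y^2+b\,\partial_y-U$ and $e_t=\exp[-\int_0^tU(y_s)\,ds]$. Suppose that $\mathcal LQ=0$, and let $\Psi$ be a trial function. Itô's formula gives

$$(Q-\Psi)(0,y)=\mathbb E\big[e_\tau\,(Q-\Psi)(\tau,y_\tau)\big]+\mathbb E\int_0^\tau e_t\,\mathcal L\Psi\,dt. \tag{C2}$$

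We call a term of $\mathcal L\Psi$ a *layer term of size $M$* if it is bounded by $\tilde O(M)e^{-y/T}$ plus a negligible amount. Since $\int_0^\tau e_tU\,dt\le1$, such a term contributes $\tilde O(MT^2)$ to Eq. (C2). Powers of $y/T$ multiplying $e^{-y/T}$ are harmless: they are $\tilde O(1)$ for $0\le y\le TL^2$, and the product is negligible beyond.

**Step 1: The term $A$.** The function $f=e^{\xi Y}q$ obeys $f_\xi+f_{YY}=(Y+\xi^2)f$. It vanishes at $Y=0$, and hence so does $f_{YY}$. Therefore $f$ and $f_{YY}$ are $\tilde O(Y)e^{10LY}$, while $Yf_Y-f$ is $\tilde O(Y^3)e^{10LY}$.

Take $\Psi=e^{-\xi y}f(\xi,\phi)$, with $\xi$ advancing as $\xi+t$. Then

$$\mathcal L\Psi=e^{-\xi y}\big[(\phi'^2-1)f_{YY}+U(\phi f_Y-f)+\eta f\big],$$

which is a layer term of size $T$.

Use Eq. (C2) with $|\xi|\le2L$, $y\ge-1$ and $\tau=8L$. Up to a negligible probability, the path ends above $L^2$. Its drift there exceeds $12L$, so $Q_0$ and $\Psi$ both equal $1$ up to negligible terms. For $y<-1$, $\Psi$ is negligible and $Q_0$ is at most its value at $y=-1$. Thus, uniformly in $y$,

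$$Q_0(\xi,y)=e^{\xi\eta}\,q(\xi,\phi)+\tilde O(T^3). \tag{C3}$$

Both $Q_0$ and $\Psi$ have total variation $\tilde O(1)$ in $y$. One integration by parts in Eq. (B1) therefore gives $\overline p=\int\tilde\Psi\,d\Psi+\tilde O(T^3)$. With $q$ and $\tilde q$ evaluated at $\phi(y)$,

$$\int\tilde\Psi\,d\Psi-\int\tilde q\,dq=\int(e^{-w\eta}-1)\,\tilde q\,dq+\xi\int e^{-w\eta}q\,\tilde q\,d\eta .$$

The right side is bounded by $\tilde O(1)\int(\eta\phi\phi'+\phi^2|\eta'|)\,dy$, which is $\tilde O(T^3)$ by scaling.

The integral $\int\tilde q\,dq$ is the probability that the ground state of the double well lies to the right of $c$. This is the probability that $W+2wc<0$ at $T=0$. Equation (A4) then yields

$$A=\overline{W^2}\big|_{T=0}+\tilde O(T^3). \tag{C4}$$

**Step 2: The density near the crossing point.** Define

$$\omega(x)=T\ln(1+e^{-2w|x|/T}),\qquad\Gamma_s(x)=w|x|+s\,\omega(x),\qquad 0\le s\le1.$$

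Let $\mu_s$ be the Gibbs density for the energy $u^2-\Gamma_s(u-c)+V(u)$. Differentiating its free energy in $s$ gives

$$T\ln(1+r)=\int_0^1ds\int dx\,\omega(x)\,\mu_s(c+x). \tag{C5}$$

Put $\delta=TL^2$. Replacing $\omega$ by $\max(\omega-\omega(\delta),0)$ is a negligible change and keeps $\Gamma_s$ convex. We may therefore assume $|x|\le\delta$.

As in Sec. B, $\overline{\mu_s(c+x)}=T^{-1}\int UQ^RQ^L\,dy$. Here $Q^{R}$ and $Q^L$ are $\mathbb E\,e_\infty$ for paths with drift $b=2(\xi'+t)+\beta(t)$, where

$$R:\ \ \xi'=\xi+x,\quad\beta=w-\Gamma_s'(x+t);\qquad\quad L:\ \ \xi'=\tilde\xi-x,\quad\beta=w+\Gamma_s'(x-t).$$

In both cases $\beta$ is nonincreasing, lies in $[0,2w]$, and vanishes for $t>2\delta$. Introduce

$$v(t,Y)=\int_0^\infty dt'\,\beta(t+t')\,{\rm erf}\frac{Y}{2\sqrt{t'}} .$$

It solves $v_t+v_{YY}=-\beta$ with $v(t,0)=0$. Moreover $v_Y=\tilde O(\sqrt T)$, and $v_{YY}$ is bounded because $\beta$ has bounded variation.

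Take $\Psi=f(t,\phi)$, now with $f=q(\xi'+t,Y)+h(\xi')\,v(t,Y)$. Then

$$\mathcal L\Psi=\big[\beta\,(q_Y-h)+h\,b\,v_Y\big]+(\phi'^2-1)f_{YY}+U(\phi f_Y-f)+b\,(\phi'-1)f_Y .$$

Apply Eq. (C2) with $\tau=2\delta$ and $y\le TL^2$. There are three contributions.

1. The last three terms of $\mathcal L\Psi$ are layer terms of size $1$, and contribute $\tilde O(T^2)$.
2. The final-time term is $\tilde O(T^2)$ by Eq. (C3), since $(e^{\xi\eta}-1)q=\tilde O(T^2)$.
3. The square bracket is always $\tilde O(1)$. It is $\tilde O(\sqrt T)$ up to a negligible probability, because the path stays below $\tilde O(\sqrt T)$. It contributes $\tilde O(\sqrt T)\,\Theta$, with $\Theta=\mathbb E\int_0^{2\delta}e_t\,dt$.

To bound $\Theta$, use Eq. (C2) with $Q=0$ and $\Psi=v(t,\phi)$, where $v$ is now built from $\beta=1$ on $[0,2\delta]$. In that case $\mathcal L\Psi=-1+\tilde O(\sqrt T)$, plus layer terms of size $1$. Also $\Psi(0,y)=\tilde O(T^{3/2})$. Hence $\Theta=\tilde O(T^{3/2})$.

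All three contributions are thus $\tilde O(T^2)$. Expanding $f(0,\phi)$ to first order in $\phi$, we obtain for $y\le TL^2$

$$Q^{R,L}=h(\xi')\,\phi(y)\Big[1+\int_0^\infty\frac{\beta(t)\,dt}{\sqrt{\pi t}}\Big]+\tilde O(T^2).$$

In the integral for $\overline{\mu_s}$, the region $y>TL^2$ is negligible. So is the region $y<-4T\ln L$. Indeed, a path started at $y<0$ stays below $y+T$ for a time $T^2e^{y/2T}$, except with probability $2\exp(-e^{-y/2T}/C)$. It follows that $Q^{R,L}\le3\exp(-e^{-y/2T}/C)$.

On the remaining range, $T^{-1}\int U\,dy=\tilde O(T^{-2})$, and the error in $Q^RQ^L$ is $\tilde O(T^3)$. The sum of the two functions $\beta$ equals $\int_{|x'-x|>t}\Gamma_s''(x')\,dx'$. With Eq. (C1), we find

$$\overline{\mu_s(c+x)}=h(\xi)h(\tilde\xi)\Big[1+\frac{2}{\sqrt\pi}\int dx'\sqrt{|x-x'|}\;\Gamma_s''(x')\Big]+\tilde O(T). \tag{C6}$$

**Step 3: The term $S$.** Insert Eq. (C6) into Eq. (C5), and remove the cutoff on $\omega$. The first term involves $\int\omega\,dx=\pi^2T^2/(12w)$. The remainder contributes $\tilde O(T^3)$.

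In the second term, the integral over $s$ replaces $\Gamma_s''$ by $(\Gamma_0''+\Gamma_1'')/2$. Integrate by parts twice in $x$, using $\omega''=\Gamma_1''-\Gamma_0''$. The cross terms cancel by symmetry. The term $\Gamma_0''\Gamma_0''$ vanishes because $\Gamma_0''$ is concentrated at the origin. What remains is

$$\frac{4}{15\sqrt\pi}\iint dx\,dx'\,|x-x'|^{5/2}\,\Gamma_1''(x)\,\Gamma_1''(x').$$

Here $\Gamma_1(x)=T\ln[2\cosh(wx/T)]$, so $\Gamma_1''$ is $2w$ times a logistic density of scale $T/2w$. The difference of two independent standard logistic variables has density $\partial_z^2[z/(e^z-1)]$. Its absolute moment of order $5/2$ is

$$\frac{15}{2}\int_0^\infty\frac{z^{3/2}\,dz}{e^z-1}=\frac{45\sqrt\pi}{8}\,\zeta(\tfrac52).$$

The second term therefore equals $6w^2(T/2w)^{5/2}\zeta(\frac52)$. Multiplying by $2w\,h(\xi)h(\tilde\xi)$ and integrating over $c$ gives

$$S=p_0(w)\Big[\frac{\pi^2}{6}T^2+\frac{3}{\sqrt2}\,\zeta(\tfrac52)\sqrt w\;T^{5/2}\Big]+\tilde O(T^3). \tag{C7}$$

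**Step 4: Differentiating the remainder.** Equations (9), (C4) and (C7) expand $\overline{W^2}$ with a remainder $\tilde O(T^3)$. It remains to take two derivatives in $w$. Let

$$\Phi(c,w)=T\,\overline{\ln\int du\,e^{-[u^2-\Gamma_1(u-c)+V(u)]/T}} .$$

By translation invariance, $T\,\overline{\ln Z_\pm}=w^2/4+\Phi_\circ$, with $\Phi_\circ$ independent of $w$, and $\overline W=0$. Integrating the logarithm of Eq. (A2) over $c$ then gives

$$\overline{W^2}+\frac{\pi^2T^2}{3}=4w\int dc\,\Big[\Phi(c,w)-\Phi_\circ-\frac{w^2}{4}-w|c|\Big].$$

Restrict the integrals to $|c|\le L$ and $|u|\le L$. By the tail bound on $K$, the change is negligible.

A change of $w$ alters the drift of the potential through $\Gamma_1'(x)=w\tanh(wx/T)$. All $w$ derivatives of this function are bounded, uniformly in $x$ and $T$. By the Cameron–Martin formula, each $w$ derivative of the restricted $\Phi$ is an average of the logarithm against a polynomial in Gaussian variables of variance $O(L)$. The only additional terms are derivatives of the constant $\Gamma_1(-c)$, which are $O(L)$. Every $w$ derivative of the restricted expression is therefore $\tilde O(1)$.

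The functions $p_0$ and $\overline{W^2}|_{T=0}$ are smooth for $w>0$, by their Airy representations. The remainder $R$ of the restricted expression thus satisfies $R=\tilde O(T^3)$ and $R^{(n)}=\tilde O(1)$ for every $n$. On an interval, the Landau–Kolmogorov inequality reads

$$\|R''\|\le C_n\big(\|R\|^{1-2/n}\|R^{(n)}\|^{2/n}+\|R\|\big).$$

Taking $n$ large gives $R''=O(T^{3-\epsilon})$.

Finally, take the second difference quotient of $\overline{W^2}/8$ with step $T^3$. By Eq. (A5), it equals $\tilde\Delta_T$ up to $O(T^4)$. The negligible error caused by the restriction remains negligible in this quotient. This proves Eq. (12).
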